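\documentclass[11pt,a4paper,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ee}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
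\DeclareMathOperator{\divo}{div}

\title{Monotone Mean Field Games of Controls\\ with arbitrary noise and without power growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Mean Field Games whose running cost depends on the joint law of states and controls. Kobeissi proved well-posedness for monotone Lagrangians of power growth and a nondegenerate diffusion. We prove existence for every constant diffusion matrix, including zero, and for superlinear Lagrangians of any growth which satisfy a Tonelli-type inequality in the state. Monotonicity is needed only between laws with the same state marginal, together with a coercivity condition. Under full monotonicity, the noise may be any additive process, with a common component. Counterexamples show that none of the three structural assumptions can be removed. In particular, monotonicity, strict convexity and superlinearity alone do not imply existence.
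\end{abstract}

\section{Introduction}

Mean Field Games \cite{LL,HMC} describe Nash equilibria within a continuum of identical agents. One speaks of a Mean Field Game of Controls (MFGC) when the cost of an agent depends on the actions of the others as well as on their positions. Here, a representative agent chooses a control $\alpha$. Her state and her cost are
\begin{equation}\label{eq:cost}
X_t=Z_t+\int_0^t\alpha_s\,ds\in\R^d,
\qquad
\E\Big[\int_0^TL(t,X_t,\alpha_t,\mu_t)\,dt+g(X_T,m_T)\Big],
\end{equation}
where the process $Z$ gathers the initial position and the noise. At equilibrium, $\mu_t$ and $m_t$ are the laws of $(X_t,\alpha_t)$ and $X_t$, conditionally on the common noise if there is one.

In the \emph{Brownian case} there is no common noise and $Z_t=X_0+\sigma W_t$, where $X_0$ has law $m_0$ and $\sigma$ is a $d\times d$ matrix. With $a=\frac12\sigma\sigma^T$ and $H(t,x,p,\mu)=\sup_\alpha\{-p\cdot\alpha-L(t,x,\alpha,\mu)\}$, equilibria are described by the system
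\begin{subequations}\label{eq:MFGC}
\begin{align}
&-\partial_tu-\tr(aD^2u)+H(t,x,\nabla u,\mu_t)=0,&&u(T)=g(\cdot,m_T),\label{eq:HJB}\\
&\partial_tm-\tr(aD^2m)-\divo\big(H_p(t,x,\nabla u,\mu_t)m\big)=0,&&m(0)=m_0,\label{eq:FP}\\
&\mu_t=\big(I_d,-H_p(t,\cdot,\nabla u(t,\cdot),\mu_t)\big)\#m_t.\label{eq:mu}
\end{align}
\end{subequations}
The usual structural assumption is the Lasry--Lions inequality
\begin{equation}\label{eq:mono}
\int_{\R^d\times\R^d}\big(L(t,x,\alpha,\mu^1)-L(t,x,\alpha,\mu^2)\big)\,d(\mu^1-\mu^2)(x,\alpha)\ge0.
\end{equation}

Kobeissi \cite{K} solved \eqref{eq:MFGC} under \eqref{eq:mono} when $a=\nu I_d$ with $\nu>0$, $m_0$ has a H\"older density, and, for some $r>1$,
\begin{equation}\label{eq:power}
L\ge C^{-1}|\alpha|^r-C\Big(1+\int|\beta|^rd\mu\Big),
\qquad
|L|+|L_x|\le C\Big(1+|\alpha|^r+\int|\beta|^rd\mu\Big).
\end{equation}
The case of a vanishing or degenerate diffusion is left open in \cite[Remark 2.9]{K}. It is also observed in \cite[Remark 4.5]{K} that the a priori estimates are lost if \eqref{eq:mono} is assumed only for laws with the same first marginal. (Numbers refer to the arXiv version.) We address both points, remove the power growth, and allow a common noise.

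\subsection*{Related works}
MFGC were first studied under the name of extended Mean Field Games, see \cite{GV}. Cardaliaguet and Lehalle \cite{CL} allow degenerate diffusions, with bounds which are uniform in $\mu$. Quadratic problems are treated in \cite[Section 4.6]{CD}, and contraction assumptions in \cite{K2}. The setting \eqref{eq:mono}--\eqref{eq:power} has since been carried over to bounded domains \cite{GR} and to discounted and stationary problems \cite{GMR}. The latter paper includes a stationary first-order limit for uniformly convex data.

For evolutive problems with degenerate or no diffusion, existence is known for potential games \cite{GMP}, for deterministic price interactions with constraints \cite{BGP}, and, with state constraints, for a small dependence on $\mu$ \cite{GM}. Djete \cite{D} obtains equilibria by compactness when $\alpha$ and the law of the controls enter the cost separately.

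With a common noise, the strongest result under \eqref{eq:mono} that we know of is due to Jackson and M\'esz\'aros \cite{JM}. They solve the master equation, for a nondegenerate individual noise and a uniformly convex Lagrangian with bounded derivatives of orders two to five. For common noise without interaction through controls, see \cite{CDL,CSS}.

Several of our tools are borrowed. The idea of deducing an energy bound from \eqref{eq:mono} is Kobeissi's. Minty's method \cite{Mi} has been applied to Mean Field Game PDEs by Ferreira and Gomes \cite{FG}; we apply it to laws of strategies. Young measures on the space of laws appear in \cite{D}, and Markovian projection in \cite{La}. One counterexample is built on Mani\`a's example \cite{Ma}. Another is in the spirit of Heinz's example for systems of ODEs with quadratic growth, see \cite[Chapter XII]{Ha}.

\subsection*{Organization of the paper}
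Section \ref{sec:ass} contains the assumptions and the main results, and Section \ref{sec:app} some applications. Section \ref{sec:bdd} solves the game when the controls are restricted to a ball. Section \ref{sec:est} provides estimates which do not depend on this ball. Existence and uniqueness are proved in Section \ref{sec:main}, and the counterexamples are in Section \ref{sec:cex}.

\section{Assumptions}\label{sec:ass}

\subsection{Notations}
Let $B_R$ be the closed ball of radius $R$ in $\R^d$, and $\cP_R$ the set of probability measures on $\R^d\times B_R$, with the weak topology. We write $\la\varphi,\rho\ra=\int\varphi\,d\rho$, $L(t,\mu)=L(t,\cdot,\cdot,\mu)$ and $g(m)=g(\cdot,m)$.

Fix a convex function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi(s)/s\to\infty$ at infinity, and write $\Phi(\alpha)$ for $\Phi(|\alpha|)$. Set
\begin{gather*}
\Lambda(\mu)=\int\Phi(\alpha)\,d\mu,\qquad L^0(t,\mu)=\sup_{y\in\R^d}L(t,y,0,\mu),\\
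e(t,\mu)=\la L(t,\mu),\mu\ra-L^0(t,\mu),\qquad \cE(t,\mu)=1+\Lambda(\mu)+e(t,\mu)_+.
\end{gather*}
Thus $e$ compares the mean cost of the population with the cost of an agent at rest.

The common and the individual noises live on Polish probability spaces $\Omega^0$ and $\Omega^1$, with filtrations $(\cF^0_t)$ and $(\cF^1_t)$. Let $(\Omega,\PP)$ be their product and $(\cF_t)$ the completed product filtration. The process $Z$ is any Borel, progressively measurable process on $\Omega$. Let $\cC$ be the space of continuous paths in $\R^d$ starting from $0$, with canonical process $Y$.

A \emph{strategy} is a probability measure $P$ on $\Omega\times\cC$ with first marginal $\PP$, under which $Y$ is absolutely continuous and, for all $t$, the conditional law of $(Y_s)_{s\le t}$ given $\omega$ is $\cF_t$-measurable. Its control $\alpha$ is the left derivative of $Y$, and its state is $X=Z+Y$. Agents may therefore randomize, but not anticipate. Any control which is progressive for $\cG_t=\cF_t\vee\sigma(Y_s,s\le t)$, and integrable in time, defines a new strategy. In the Brownian case, strategies are the usual weak controls.

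We denote by $\mu^P_t$ and $m^P_t$ the laws of $(X_t,\alpha_t)$ and $X_t$ given $\omega^0$. They are $(\cF^0_t)$-adapted and affine in $P$. We always choose progressive versions of adapted processes. We say that $P$ is \emph{bounded by $n$} if $|\alpha|\le n$ almost everywhere. Finally, $J(Q;P)$ is the cost \eqref{eq:cost} of the strategy $Q$ when $(\mu,m)=(\mu^P,m^P)$.

\begin{definition}
A strategy $P$ is an equilibrium if $J(P;P)\le J(Q;P)$ for every strategy $Q$. It is an $n$-equilibrium if it is bounded by $n$ and this inequality holds for every $Q$ bounded by $n$.
\end{definition}

\begin{definition}\label{def:sol}
A triple $(u,m,\mu)$ is a solution to \eqref{eq:MFGC} if
\begin{itemize}
\item $(m,\mu)=(m^P,\mu^P)$ for a bounded equilibrium $P$, and $u$ is the value function of an agent facing $P$;
\item $u$ is bounded, continuous and Lipschitz in $x$, and \eqref{eq:HJB}--\eqref{eq:FP} hold in the sense of distributions;
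\item for almost every $t$, $u(t,\cdot)$ is differentiable $m_t$-almost everywhere and \eqref{eq:mu} holds.
\end{itemize}
\end{definition}

\subsection{Hypotheses}
Let $C_0>0$ and $C_1\ge0$ be constants, and $h$ any nondecreasing function. The Lagrangian needs to be defined only for $\mu\in\bigcup_R\cP_R$.
\begin{enumerate}[label=\textbf{A\arabic*},ref=A\arabic*]
\item\label{A1} For every $R$, $L$ is bounded and continuous on $[0,T]\times\R^d\times B_R\times\cP_R$. It is $C^1$ in $(x,\alpha)$ and strictly convex in $\alpha$. The function $g$ is continuous, $C^1$ in $x$, and $|g|+|\nabla_xg|\le C_0$.
\item\label{A2} Inequality \eqref{eq:mono} holds whenever $\mu^1$ and $\mu^2$ have the same first marginal.
\item\label{A3} $e(t,\mu)\ge C_0^{-1}\Lambda(\mu)-C_0$.
\item\label{A4} $L(t,x,\alpha,\mu)-L^0(t,\mu)\ge\Phi(\alpha)-h(\cE(t,\mu))$.
\item\label{A5} $|L_x(t,x,\alpha,\mu)|\le C_0\cE(t,\mu)+C_1\big(L(t,x,\alpha,\mu)-L^0(t,\mu)\big)$.
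\end{enumerate}
Assumption \ref{A4} expresses superlinearity, and \ref{A5} is a version of Tonelli's condition $|L_x|\le C(1+|L|)$. No upper bound is imposed on the growth of $L$ in $\alpha$ or in $\mu$. Under \ref{A1} and \ref{A4}, $J(Q;P)\in(-\infty,\infty]$ is well defined for bounded $P$. Full monotonicity is the following assumption.
\begin{enumerate}[label=\textbf{M},ref=M]
\item\label{M} Inequality \eqref{eq:mono} holds for all $\mu^1,\mu^2$, and $\la g(m^1)-g(m^2),m^1-m^2\ra\ge0$ for all $m^1,m^2$.
\end{enumerate}

We also consider nonsmooth data, with controls in a closed convex set $A\ni0$. Let $\cP_\Phi$ be the set of laws on $\R^d\times A$ with $\Lambda<\infty$. Convergence in $\cP_\Phi$ means weak convergence together with convergence of $\Lambda$.
\begin{enumerate}[label=\textbf{B\arabic*},ref=B\arabic*]
\item\label{B1} $L$ is Borel on $[0,T]\times\R^d\times A\times\cP_\Phi$, continuous in $(x,\alpha,\mu)$ and convex in $\alpha$. It satisfies $|L|\le h(\Lambda(\mu))(1+\Phi(\alpha))$, and $L(t,x,\alpha,m\otimes\delta_0)\ge\Phi(\alpha)-C_0$ for all $m$. The function $g$ is bounded and continuous.
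\item\label{B2} For a bounded concave modulus of continuity $\varpi$,
\[
|L(t,x,\alpha,\mu)-L(t,y,\alpha,\mu)|\le\varpi(|x-y|)\big(\Phi(\alpha)+\cE(t,\mu)\big)+C_0|x-y|\frac{\Phi(\alpha)}{|\alpha|}\cE(t,\mu).
\]
\end{enumerate}
Let $\cS$ be the set of strategies with values in $A$ and finite energy $I(P)=\E^P\int_0^T\Phi(\alpha_t)dt$. Since $h$ is arbitrary, costs need not be integrable, so for $P,Q\in\cS$ we use the extra cost of a deviation,
\[
D(Q;P)=\E\int_0^T\la L(t,\mu^P_t),\mu^Q_t-\mu^P_t\ra\,dt+\E\la g(m^P_T),m^Q_T-m^P_T\ra.
\]
It is $+\infty$ by convention if the positive part of the integrand is not integrable. It equals $J(Q;P)-J(P;P)$ when both costs are integrable.

\subsection{Main results}

\begin{theorem}\label{thm:pde}
Assume \ref{A1}--\ref{A5}. For every matrix $\sigma$ and every probability measure $m_0$, system \eqref{eq:MFGC} has a solution. The gradient of $u$ and the controls are bounded by constants depending only on $C_0,C_1,h,\Phi,T$. If $\sigma$ is invertible, then $\nabla u$ is continuous and \eqref{eq:mu} can be made to hold for every $t$.

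Assume also \ref{M}. The solution is unique if $\sigma$ is invertible, or if \eqref{eq:mono} is strict whenever the first marginals differ.
\end{theorem}

By Lemma \ref{lem:imply} below, this contains the existence theorem \cite[Theorem 2.7]{K}, with its non-monotone couplings $f$ and $g$. Some strictness is needed for uniqueness when $\sigma=0$: even without interaction, an atom of $m_0$ may have two optimal paths.

\begin{theorem}\label{thm:noise}
Assume \ref{A1}, \ref{A4}, \ref{A5} and \ref{M}. For every process $Z$ there is a bounded equilibrium. For any two of them, \eqref{eq:mono} is an equality for $(\mu^1_t,\mu^2_t)$ almost everywhere. In particular the flow $\mu$ is unique if $L$ is strictly monotone.
\end{theorem}

This covers $Z=X_0+\sigma W+\sigma^0W^0$ with arbitrary matrices, L\'evy noises and non-Markovian noises. The equilibrium is strong, in the sense that $\mu$ is adapted to the given common noise.

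\begin{theorem}\label{thm:rough}
Assume \ref{B1}, \ref{B2} and \ref{M}. For every process $Z$ there is $P\in\cS$ such that $D(Q;P)\ge0$ for all $Q\in\cS$. For any two such strategies, \eqref{eq:mono} is an equality for $(\mu^1_t,\mu^2_t)$ almost everywhere.
\end{theorem}

One would like to dispense with the remaining assumptions, and above all to deduce existence from monotonicity, convexity and superlinearity alone. This is impossible.

\begin{theorem}\label{thm:cex}
Let $T=1$.
\begin{enumerate}[(i)]
\item Let $d=2$, let $\sigma$ be arbitrary, and let $m_0$ be centered with a finite second moment. There are data satisfying \ref{A1} and \ref{A3}--\ref{A5} for which \eqref{eq:MFGC} has no solution.
\item Let $d=2$, let $a=\nu I_2$ with $\nu\ge0$, and let $m_0$ be centered and supported in $B_1$. There are data satisfying \ref{A1}, \ref{A2}, \ref{A4} and \ref{A5} for which \eqref{eq:MFGC} has no solution.
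\item Let $d=1$ and $Z=0$. There are smooth data satisfying \ref{A1}--\ref{A4} and \ref{M} for which there is no equilibrium, bounded or not.
\end{enumerate}
In (i) and (ii), the Lagrangian satisfies \eqref{eq:power} with $r=2$.
\end{theorem}

Thus the theorem of \cite{K} becomes false under the relaxed monotonicity \ref{A2} alone, and becomes true again when \ref{A3} is added.

\begin{remark}
\begin{enumerate}[i)]
\item We do not treat state-dependent diffusions or data which are unbounded in $x$. We do not know whether (iii) has an analogue with a nondegenerate noise.
\item As in \cite{K}, a drift $b$ which is invertible in $\alpha$ can be taken as the new control. Our assumptions then bear on the transformed Lagrangian. This change preserves \ref{A2} if $b$ depends on $\mu$ only through $m$, and preserves \ref{M} if $b$ does not depend on $\mu$.

It does not preserve \ref{M} in general. Take $d=1$, $L=\alpha^2/2$, $g=0$, $m_0$ even and $b=\alpha+(\int\tanh x\,dm)_+^{1/2}$. Then $u=0$, and $m$ is the heat flow translated by any solution $y$ of $\dot y=(\E\tanh(Z_t+y))_+^{1/2}$, $y(0)=0$. This equation has both the zero solution and a positive one. So the uniqueness statement for $\mu$-dependent drifts in the arXiv version of \cite{K} also requires monotonicity of the transformed Lagrangian.
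\end{enumerate}
\end{remark}

\subsection*{General outline}
\begin{enumerate}[label=\textbf{\Roman*}]
\item We construct $n$-equilibria, by Minty's method under \ref{M} and by a Young measure argument under \ref{A2}. The fixed point \eqref{eq:mu} is never solved separately.
\item We bound the adjoint process by conditional estimates. These replace the Bernstein method of \cite{K} and do not involve the noise. For large $n$ the constraint is then inactive.
\item We show that $u$ is differentiable along optimal paths, which gives \eqref{eq:mu} even if $m_t$ is singular.
\item For Theorem \ref{thm:rough}, we switch the controls off at the times when the energy of the population is large.
\end{enumerate}

\subsection{Properties of the Lagrangian}

\begin{lemma}\label{lem:imply}
If \eqref{eq:mono} holds for all $\mu^1,\mu^2$, then each of \ref{A4} and \ref{B1} implies \ref{A3}; more precisely, $e\ge\Lambda-C$. The bounds \eqref{eq:power} imply \ref{A4} and \ref{A5}. Assumptions \ref{A1}--\ref{A5} are stable under the addition to $L$ of a bounded continuous function $f(t,x,m)$ which is $C^1$ in $x$ with bounded gradient.
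\end{lemma}

\begin{proof}
Let $\delta$ be the Dirac mass at $(y,0)$. Since $\cE(t,\delta)=1$, either assumption gives $L(t,x,\alpha,\delta)-L(t,y,0,\delta)\ge\Phi(\alpha)-C$. By \eqref{eq:mono},
\[
\la L(t,\mu),\mu\ra-L(t,y,0,\mu)\ge\la L(t,\delta),\mu\ra-L(t,y,0,\delta)\ge\Lambda(\mu)-C,
\]
and we take the infimum over $y$. Under \eqref{eq:power}, with $\Phi(s)=s^r/C$, we have $L-L^0\ge\Phi(\alpha)-C'(1+\Lambda(\mu))$. This is \ref{A4}, and inserting it in the bound on $L_x$ gives \ref{A5}. Finally, $f$ does not affect \ref{A2}, and it changes $e$, $L-L^0$ and $L_x$ by bounded amounts.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Exhaustible resources}
In Bertrand and Cournot models, the Lagrangian has the form
\[
L=\ell_0(t,x,\alpha)+\varphi(x)\alpha\cdot\Psi(q),\qquad q=\int\varphi(y)\beta\,d\mu(y,\beta),
\]
where $\varphi$ is a bounded matrix field and $\Psi$ is continuous and monotone. Then \eqref{eq:mono} holds. In \cite{K}, $\ell_0$ behaves like $|\alpha|^r$ and $\Psi$ grows at most like $|q|^{r-1}$. Below, $\Psi$ has arbitrary growth.

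Suppose first that $\varphi$ is constant and that $\ell_0=\ell_0(\alpha)$ is $C^1$, strictly convex and superlinear. Choose $\Phi$ with $\ell_0\ge2\Phi-C$. Since $|q|\le C(1+\Lambda)$, \ref{A4} holds, and \ref{A5} holds with $C_1=0$. Theorem \ref{thm:pde} applies, also after adding a coupling $f$, and so does Theorem \ref{thm:noise} if $f$ and $g$ are monotone.

Suppose now that $\varphi$ is Lipschitz and $r\ge2$. Let $\ell_0$ be continuous and convex in $\alpha$, with $C^{-1}|\alpha|^r-C\le\ell_0\le C(1+|\alpha|^r)$, and let $\ell_0/(1+|\alpha|^r)$ be uniformly continuous in $x$, uniformly in $(t,\alpha)$. Monotonicity between $q$ and $\Psi(q)/|\Psi(q)|$ gives
\[
|\Psi(q)|\le\Psi(q)\cdot q+C(1+|q|)\le C\cE(t,\mu).
\]
Since $|\alpha|\le1+|\alpha|^{r-1}$, \ref{B2} follows. For monotone $g$, Theorem \ref{thm:rough} applies, with any noise and with constraints such as nonnegative production.

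\subsection{Crowd motion}
Let $k$ be a symmetric positive semidefinite kernel of class $C^1$, with bounded gradient and $k(x,x)\le2$. Consider
\[
L=\tfrac12|\alpha+V(x,\mu)|^2,\qquad V(x,\mu)=\int k(x,y)\beta\,d\mu(y,\beta).
\]
The term $|V|^2/2$ is not monotone in general, but it does not affect \ref{A2}, which therefore holds. The Cauchy--Schwarz inequality for $k$ gives $|V(y,\mu)|^2\le2\int\alpha\cdot V\,d\mu$, hence $e\ge\frac12\int|\alpha|^2d\mu$. Since \eqref{eq:power} holds with $r=2$, Theorem \ref{thm:pde} applies.

\section{The game with bounded controls}\label{sec:bdd}

\subsection{Minty's method on strategies}
We use two classical facts. First, among measures on a product of Polish spaces with a fixed first marginal, $P\mapsto\int F\,dP$ is weakly lower semicontinuous if $F$ is Borel, bounded below, and lower semicontinuous in the second variable \cite{JaMe}. Second, $y\mapsto\int_0^T\ell(t,y_t,\dot y_t)dt$ is lower semicontinuous on $\cC$ if $\ell$ is Borel, lower semicontinuous in $(y,\dot y)$, convex in $\dot y$, and bounded below by a superlinear function of $\dot y$ \cite{Io}. Here the integral is $+\infty$ when $y$ is not absolutely continuous.

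\begin{lemma}\label{lem:comp}
For $M>0$, the set $\cS_M=\{P\in\cS:I(P)\le M\}$ is convex and weakly compact. Let $\ell(t,\omega,x,\alpha)$ be Borel, continuous in $(x,\alpha)$ and convex in $\alpha\in A$, with $|\ell|\le C(1+\Phi(\alpha))$. Let $\gamma(\omega,x)$ be Borel, bounded and continuous in $x$. Then $P\mapsto\E^P[\int_0^T\ell(t,X_t,\alpha_t)dt+\gamma(X_T)]$ is lower semicontinuous on $\cS_M$.
\end{lemma}

\begin{proof}
Extend the integrands by $+\infty$ outside $A$. The two facts show that $I$ is lower semicontinuous, and $\cS_M$ is tight by Ascoli's theorem. Non-anticipation means that $\E^P[\varphi(Y_{\cdot\wedge t})(\psi-\E[\psi|\cF_t])]=0$ for all bounded continuous $\varphi$ and bounded Borel $\psi(\omega)$. This is linear in $P$ and passes to the limit by the first fact.

A subgradient of $\ell$ at a relative interior point of $A\cap B_1$ gives $\ell\ge-C'(1+|\alpha|)$. So the two facts apply to $\ell+\ee\Phi$ for each $\ee>0$. On $\cS_M$, our functional is thus a uniform limit of lower semicontinuous ones.
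\end{proof}

Call $Q\in\cS$ \emph{tame} if $\Lambda(\mu^Q_t)$ is essentially bounded in $(t,\omega^0)$. Under \ref{B1}, $J(P;Q)$ is then finite for all $P\in\cS$. Let $Q^0$ be the strategy with zero control.

\begin{proposition}\label{prop:minty}
Assume \ref{B1} and \ref{M}. There is $P\in\cS$ such that $J(P;Q)\le J(Q;Q)$ for every tame $Q$.
\end{proposition}

\begin{proof}
Let $\Sigma_Q=\{P\in\cS:J(P;Q)\le J(Q;Q)\}$. By \ref{B1}, $\Sigma_{Q^0}\subset\cS_M$ for some $M$. By Lemma \ref{lem:comp}, the sets $\Sigma_Q\cap\Sigma_{Q^0}$ are compact. It remains to check the finite intersection property.

Let $Q_1,\dots,Q_N$ be tame and set $b_{ij}=J(Q_i;Q_i)-J(Q_j;Q_i)$. Assumption \ref{M} gives $b_{ij}+b_{ji}\ge0$. By the minimax theorem on the simplex,
\[
\max_\lambda\min_\eta\eta\cdot b\lambda=\min_\eta\max_\lambda\eta\cdot b\lambda\ge\min_\eta\eta\cdot b\eta\ge0.
\]
For an optimal $\lambda$, the strategy $\sum_j\lambda_jQ_j$ belongs to every $\Sigma_{Q_i}$.
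\end{proof}

\begin{corollary}\label{cor:n}
Under \ref{A1} and \ref{M}, an $n$-equilibrium exists for every $n$ and every $Z$.
\end{corollary}

\begin{proof}
With $A=B_n$, \ref{B1} holds for suitable constants and all strategies in $\cS$ are tame. Testing Proposition \ref{prop:minty} with $Q_s=(1-s)P+sQ$ gives $J(P;Q_s)\le J(Q;Q_s)$. Let $s\to0$.
\end{proof}

\subsection{The Brownian case under relaxed monotonicity}

\begin{proposition}\label{prop:young}
In the Brownian case, under \ref{A1} and \ref{A2}, an $n$-equilibrium exists for every $n$.
\end{proposition}

\begin{proof}
Let $\cK$ be the convex set of measurable flows $\rho:[0,T]\to\cP_n$ whose first marginals have a continuous version $m^\rho$ satisfying
\[
\la\varphi,m^\rho_t\ra=\la\varphi,m_0\ra+\int_0^t\la\tr(aD^2\varphi)+\alpha\cdot\nabla\varphi,\rho_s\ra\,ds\qquad\text{for all }\varphi\in C^2_b(\R^d).
\]
The curves $m^\rho$ are equicontinuous and uniformly tight. By It\^o's formula, $\cK$ contains $\mu^Q$ for every $Q$ bounded by $n$. Conversely, if $\rho\in\cK$ has the form $\rho_t=(I_d,b(t,\cdot))\#m^\rho_t$, then it is the flow of such a strategy. This is the superposition principle \cite[Theorem 2.6]{Fi}: a solution of a Fokker--Planck equation with bounded coefficients is the flow of marginals of a weak solution of the corresponding SDE. Define $D(\rho';\rho)$ on $\cK\times\cK$ by the same formula as before.

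\emph{First step: approximation.}
Let $(\rho^j)$ be dense in $\cK$ for convergence in measure on $[0,T]$. By Brouwer's theorem, in the form of a variational inequality on a simplex, there is $\mu^N$ in the convex hull of $\rho^1,\dots,\rho^N$ with $D(\rho^j;\mu^N)\ge0$ for $j\le N$.

Along a subsequence, the first marginals of $\mu^N_t$ converge to some $m_t$ for every $t$, and $dt\,\delta_{\mu^N_t}(d\pi)$ converges weakly on $[0,T]\times\cP_n$ to some $dt\,\Gamma_t(d\pi)$. For almost every $t$, $\Gamma_t$-almost every $\pi$ has first marginal $m_t$. Passing to the limit, and then using density, we get for all $\rho\in\cK$
\begin{equation}\label{eq:young}
\int_0^T\!\!\int\la L(t,\pi),\rho_t-\pi\ra\,\Gamma_t(d\pi)\,dt+\la g(m_T),m^\rho_T-m_T\ra\ge0.
\end{equation}

\emph{Second step: $\Gamma_t$ is a Dirac mass.}
Set $\bar\mu_t=\int\pi\,\Gamma_t(d\pi)$ and $\ell_t=\int L(t,\pi)\,\Gamma_t(d\pi)$. Then $\bar\mu\in\cK$, and $\ell_t$ is strictly convex in $\alpha$. Integrating \ref{A2} against $\Gamma_t\otimes\Gamma_t$ gives
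\[
\int\la L(t,\pi),\pi\ra\,\Gamma_t(d\pi)\ge\la\ell_t,\bar\mu_t\ra.
\]
Let $b(t,x)$ be the conditional mean of $\alpha$ given $x$ under $\bar\mu_t$, and $\mu_t=(I_d,b(t,\cdot))\#m_t$. This flow is in $\cK$, and \eqref{eq:young} with $\rho=\mu$ yields $\int_0^T\la\ell_t,\mu_t-\bar\mu_t\ra dt\ge0$. By the strict Jensen inequality, $\bar\mu_t=\mu_t$ for almost every $t$.

Hence $\Gamma_t$-almost every $\pi$ is carried by the graph of $b(t,\cdot)$. Since its first marginal is $m_t$, it equals $\mu_t$. Now \eqref{eq:young} reads $D(\rho;\mu)\ge0$, and the strategy associated with $\mu$ is an $n$-equilibrium.
\end{proof}

\section{A priori estimates}\label{sec:est}

In this section $P$ is a bounded strategy, $\mu=\mu^P$, and
\[
\ell(t,x,\alpha)=L(t,x,\alpha,\mu_t)-L^0(t,\mu_t),\qquad\gamma=g(m^P_T).
\]
Subtracting $L^0$ does not change the optimal strategies, and it ensures that $\ell(t,x,0)\le0$. In the Brownian case, what we prove about optimal strategies also applies to an agent starting from any time and position.

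\begin{lemma}\label{lem:pont}
Assume \ref{A1} and \ref{A5}. Let $Q$ minimize $J(\cdot\,;P)$ among the strategies bounded by $k$, and set
\[
p_t=\E^Q\Big[\nabla\gamma(X_T)+\int_t^T\ell_x(s,X_s,\alpha_s)\,ds\,\Big|\,\cG_t\Big].
\]
Almost everywhere, $\alpha_t$ minimizes $\ell(t,X_t,\cdot)+p_t\cdot(\cdot)$ on $B_k$, so that $\ell(t,X_t,\alpha_t)\le|p_t||\alpha_t|$. Moreover, for every $t$,
\begin{gather}
\E^Q\Big[\int_t^T\ell(s,X_s,\alpha_s)\,ds\,\Big|\,\cG_t\Big]\le2C_0,\label{eq:cond}\\
|p_t|\le C_0+2C_0C_1+C_0\,\E\Big[\int_t^T\cE(s,\mu_s)\,ds\,\Big|\,\cF^0_t\Big].\label{eq:p}
\end{gather}
\end{lemma}

\begin{proof}
For $|\alpha|\le k$, $\ell_x$ is bounded by \ref{A5}, and $\ell_\alpha$ is bounded by convexity and \ref{A1}. Let $\beta$ be progressive with values in $B_k$. Differentiating the cost of $\alpha+\ee(\beta-\alpha)$ at $\ee=0$ and using Fubini's theorem, we get
\[
\E^Q\int_0^T\big(\ell_\alpha(t,X_t,\alpha_t)+p_t\big)\cdot(\beta_t-\alpha_t)\,dt\ge0.
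\]
By convexity, this gives the first claim.

For $G\in\cG_t$, compare $Q$ with the strategy whose control is set to zero on $(t,T]\times G$. Since $\ell(s,\cdot,0)\le0$ and $|\gamma|\le C_0$, we obtain \eqref{eq:cond}. Then \eqref{eq:p} follows from \ref{A5}. Here we use that, by non-anticipation, conditioning a function of $\omega^0$ on $\cG_t$ amounts to conditioning it on $\cF^0_t$.
\end{proof}

\begin{lemma}\label{lem:est}
Assume \ref{A1} and \ref{A3}--\ref{A5}. There are constants $K,R$, depending only on $C_0,C_1,h,\Phi,T$, such that the following holds for every $n$ and every $n$-equilibrium $P$.
\begin{enumerate}[(a)]
\item Almost everywhere, $\cE(t,\mu_t)\le K$, and $\ell(t,x,\alpha)\le K|\alpha|$ implies $|\alpha|<R$.
\item For any $k$, a strategy $Q$ as in Lemma \ref{lem:pont} satisfies $|p_t|\le K$ and $|\alpha_t|<R$.
\item The infimum of $J(\cdot\,;P)$ over all strategies is attained by a strategy bounded by $R$. In particular, $P$ is an equilibrium if $n\ge R$.
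\end{enumerate}
\end{lemma}

\begin{proof}
\emph{First step: the adjoint process.}
Take $Q=P$ in \eqref{eq:cond}. Since $\E^P[\ell(s,X_s,\alpha_s)|\omega^0]=e(s,\mu_s)$, we get $\E[\int_t^Te(s,\mu_s)ds|\cF^0_t]\le2C_0$. By \ref{A3}, $\cE\le1+(1+C_0)(e+C_0)$. So the right-hand side of \eqref{eq:p} is bounded by a constant $K_1$, and $|p_t|\le K_1$ for every $Q$ as in Lemma \ref{lem:pont}.

\emph{Second step: the controls.}
Again with $Q=P$, condition the inequality $\ell(t,X_t,\alpha_t)\le K_1|\alpha_t|$ on $\omega^0$. By \ref{A3} and the superlinearity of $\Phi$,
\[
C_0^{-1}\Lambda(\mu_t)-C_0\le e(t,\mu_t)\le K_1\int|\alpha|\,d\mu_t\le\frac{\Lambda(\mu_t)}{2C_0}+C.
\]
Hence $\cE(t,\mu_t)\le K$ for some $K\ge K_1$. If $\ell(t,x,\alpha)\le K|\alpha|$, then \ref{A4} gives $\Phi(\alpha)\le h(K)+K|\alpha|$, which forces $|\alpha|<R$ for a suitable $R$. This proves (a) and (b).

\emph{Third step: unbounded deviations.}
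For each $k$, Lemma \ref{lem:comp} provides a minimizer among the strategies bounded by $k$, and it is bounded by $R$. It remains to approximate the cost of a strategy $Q$ with $J(Q;P)<\infty$ by that of bounded ones. Since $\ell$ is bounded below, $\ell(t,X_t,\alpha_t)$ is integrable under $Q$. Set
\[
\tau_k=\inf\Big\{t:\int_0^t|\alpha_s|\one_{|\alpha_s|>k}\,ds\ge1\Big\},\qquad\alpha^k_t=\alpha_t\one_{|\alpha_t|\le k}\one_{t\le\tau_k}.
\]
The corresponding states satisfy $|X^k-X|\le1$ up to $\tau_k$. Almost surely, $\tau_k=\infty$ for large $k$ and $X^k\to X$ uniformly. By \ref{A5} and (a), $|\ell_x|\le C(1+|\ell|)$, and $\ell(t,\cdot,0)$ is bounded. Gronwall's lemma gives $|\ell(t,X^k_t,\alpha^k_t)|\le C(1+|\ell(t,X_t,\alpha_t)|)$. We conclude by dominated convergence.
\end{proof}

\section{Existence and uniqueness results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:noise}}
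Assumption \ref{A3} holds by Lemma \ref{lem:imply}. Existence follows from Corollary \ref{cor:n} and Lemma \ref{lem:est}. If $P^1$ and $P^2$ are bounded equilibria, with flows $(\mu^i,m^i)$, then
\begin{equation}\label{eq:sum}
\begin{split}
0&\le D(P^2;P^1)+D(P^1;P^2)\\
&=-\E\int_0^T\la L(t,\mu^1_t)-L(t,\mu^2_t),\mu^1_t-\mu^2_t\ra\,dt-\E\la g(m^1_T)-g(m^2_T),m^1_T-m^2_T\ra.
\end{split}
\end{equation}
By \ref{M}, all these terms vanish.\qed

\subsection{Proof of Theorem \ref{thm:pde}}
Proposition \ref{prop:young} and Lemma \ref{lem:est} provide an equilibrium $P$ bounded by $R$. Let $(\mu,m)$ be its flows. In this paragraph $\ell(t,x,\alpha)=L(t,x,\alpha,\mu_t)$ and $\gamma=g(m_T)$, and $u$ is the associated value function. By Lemma \ref{lem:est}(c), $u(t,x)$ is a minimum over strategies bounded by $R$, or by any larger constant.

We use the dynamic programming principle for bounded weak controls \cite{HL}: for $s\ge t$, $u(t,x)$ is the minimum of $\E[\int_t^s\ell\,dr+u(s,X_s)]$, and a strategy conditioned on $\cG_t$ is a strategy started from $(t,X_t)$.

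\emph{First step: regularity of $u$.}
For a fixed control bounded by $R$, the cost is a $C^1$ function of the initial point $x$, with gradient $\E[\nabla\gamma(X_T)+\int_t^T\ell_x\,ds]$. By dominated convergence, these gradients are bounded and locally equicontinuous in $x$, uniformly in $t$ and in the control. So $u(t,\cdot)$ is Lipschitz and locally semiconcave, with a modulus independent of $t$. For an optimal control the gradient is $\E p_t$, hence $|\nabla u|\le K$. Dynamic programming then shows that $u$ is $\frac12$-H\"older continuous in $t$.

We recall from \cite[Chapter 3]{CS} that a semiconcave function has directional derivatives $\partial_\xi u=\min_{p\in D^+u}p\cdot\xi$, and that it is differentiable wherever its superdifferential $D^+u$ is a singleton. Since the modulus is uniform, $(t,x)\mapsto D^+u(t,x)$ has a closed graph.

\emph{Second step: the Hamilton--Jacobi equation.}
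Suppose that $p=\nabla u(t,x)$ exists. By the closed graph property, $u(s,y+v)-u(s,y)-p\cdot v=o(|v|)$ as $(s,y,v)\to(t,x,0)$. Apply this with $y=x+\sigma(W_{t+\delta}-W_t)$ and $v=\int_t^{t+\delta}\alpha_sds$ in the dynamic programming principle. Since $u$ and $\ell$ are Lipschitz in $x$,
\[
u(t,x)-\E\,u(t+\delta,x+\sigma W_\delta)=\min_{|\alpha|\le R}\E\int_t^{t+\delta}\big(\ell(s,x,\alpha_s)+p\cdot\alpha_s\big)ds+o(\delta).
\]
By Lemma \ref{lem:est}(a), the constraint is inactive, so the minimum is $-\int_t^{t+\delta}H(s,x,p,\mu_s)ds$. After division by $\delta$, the left-hand side is therefore converging to $-H(t,x,\nabla u,\mu_t)$ for almost every $(t,x)$, by Lebesgue's differentiation theorem. It is also uniformly bounded. On the other hand, it converges to $-\partial_tu-\tr(aD^2u)$ in the sense of distributions. This proves \eqref{eq:HJB}.

\emph{Third step: the optimal feedback.}
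Let $Q$ be any bounded minimizer of $J(\cdot\,;P)$, and fix $t>0$ and $\xi\in\R^d$. The strategy $Q$ minimizes $\E[\int_0^t\ell\,ds+u(t,X_t)]$. Compare it with the controls $\alpha\pm\ee\xi/t$ on $[0,t]$ and add the two inequalities. The first-order terms of the running costs cancel, so
\[
\E^Q\big[u(t,X_t+\ee\xi)+u(t,X_t-\ee\xi)-2u(t,X_t)\big]\ge-o(\ee).
\]
Hence $\E^Q[(\partial_\xi u+\partial_{-\xi}u)(t,X_t)]\ge0$. The integrand is $\min_{D^+u}p\cdot\xi-\max_{D^+u}p\cdot\xi\le0$, so it vanishes almost surely. Letting $\xi$ run over a basis, we find that $u(t,\cdot)$ is almost surely differentiable at $X_t$.

Next, for every $z\in\R^d$,
\[
u(t,X_t+z)\le\E^Q\Big[\int_t^T\ell(s,X_s+z,\alpha_s)\,ds+\gamma(X_T+z)\,\Big|\,\cG_t\Big],
\]
with equality for $z=0$. Differentiating at $z=0$ gives $\nabla u(t,X_t)=p_t$. By Lemma \ref{lem:pont} with a large $k$,
\begin{equation}\label{eq:feedback}
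\alpha_t=-H_p(t,X_t,\nabla u(t,X_t),\mu_t)\qquad dt\otimes Q\text{-almost everywhere}.
\end{equation}
For $Q=P$ this is \eqref{eq:mu}, and \eqref{eq:FP} follows from It\^o's formula.

\emph{Fourth step: invertible $\sigma$.}
In this case $u$ solves a heat equation with a bounded source and a terminal datum in $C^1_b$. By Duhamel's formula, $\nabla u$ is continuous. Given $t$, take $t_k\to t$ such that \eqref{eq:mu} holds at $t_k$ and $\mu_{t_k}$ converges. The maximizer defining $H$ is unique and stays in $B_R$, so $H_p$ passes to the limit locally uniformly in $x$. The limit of $\mu_{t_k}$ thus satisfies \eqref{eq:mu} at time $t$. We redefine $\mu$ in this way on a null set of times.

\emph{Fifth step: uniqueness.}
Assume \ref{M} and let $P^1,P^2$ correspond to two solutions. By \eqref{eq:sum}, $D(P^2;P^1)=0$, so $P^2$ minimizes $J(\cdot\,;P^1)$. By \eqref{eq:feedback}, both strategies use the same bounded feedback. If $\sigma$ is invertible, Girsanov's theorem gives $m^1=m^2$. Under the strictness assumption, $m^1=m^2$ follows directly from \eqref{eq:sum}. In both cases $\mu^1=\mu^2$ almost everywhere, and then $u^1=u^2$.\qed

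\subsection{Proof of Theorem \ref{thm:rough}}
We first approximate arbitrary strategies by tame ones.

\begin{lemma}\label{lem:cut}
Assume \ref{B1} and \ref{B2}. Let $Q\in\cS$, and let $\lambda_t\ge\Lambda(\mu^Q_t)$ be an integrable progressive process on $\Omega^0$. There are progressive sets $N_k\subset[0,T]\times\Omega^0$, depending only on $\lambda$ and of measure tending to $0$, with the following properties. The strategy $Q^k$ obtained by setting the control to zero on $N_k$ is tame. There are constants $\ee_k\to0$ and processes $r_k\to0$ in $L^1$ such that, outside $N_k$,
\begin{equation}\label{eq:cut}
|\la L(t,\rho),\mu^{Q^k}_t-\mu^Q_t\ra|\le\ee_k\,\cE(t,\rho)+r_k\qquad\text{for all }\rho\in\cP_\Phi.
\end{equation}
Along a subsequence, almost everywhere, $\one_{N_k}\to0$, $\mu^{Q^k}_t\to\mu^Q_t$ in $\cP_\Phi$, and $m^{Q^k}_T\to m^Q_T$.
\end{lemma}

\begin{proof}
Set $\eta_k=k^{-1}+(\E\int_0^T\lambda_t\one_{\lambda_t>k}dt)^{1/2}$, which tends to $0$, and
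\[
N_k=\{\lambda_t>k\}\cup\Big\{\int_0^t\lambda_s\one_{\lambda_s>k}\,ds>\eta_k\Big\}.
\]
By Markov's inequality, the measure of $N_k$ tends to $0$. Clearly $\Lambda(\mu^{Q^k}_t)\le k$. The shift $\Delta_t=X_t-X^k_t=\int_0^t\one_{N_k}\alpha_s\,ds$ satisfies $\E^Q\sup_t|\Delta_t|\to0$.

Let $(t,\omega^0)\notin N_k$ and $S=\{s\le t:\lambda_s>k\}$. Then $\Delta_t=\int_S\alpha_sds$ and $k|S|\le\int_S\lambda_sds\le\eta_k$. Hence $\E^Q[|\Delta_t|\,|\,\omega^0]\le C\eta_k$. Since $\Phi(s)/s$ is nondecreasing, we have $s'\Phi(s)/s\le\Phi(s)+\Phi(s')$. With $s'=|\Delta_t|/|S|$ and Jensen's inequality, this gives
\[
|\Delta_t|\frac{\Phi(\alpha_t)}{|\alpha_t|}\le|S|\,\Phi(\alpha_t)+\int_S\Phi(\alpha_s)\,ds.
\]
The conditional expectation of the right-hand side given $\omega^0$ is at most $2\eta_k$. So \ref{B2} yields \eqref{eq:cut} with
\[
\ee_k=\varpi(C\eta_k)+2C_0\eta_k,\qquad r_k=\E^Q\big[\varpi(|\Delta_t|)\Phi(\alpha_t)\,\big|\,\omega^0\big],
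\]
and $r_k\to0$ in $L^1$ by dominated convergence. The last claims follow, since outside $N_k$ the two controls coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
By Lemma \ref{lem:imply}, $\cE\le2e+C$. This and \ref{M} give, for all $\rho\in\cP_\Phi$, all $m$ and all tame $Q$,
\begin{gather}
\la L(t,\rho),m\otimes\delta_0-\rho\ra\le C-\tfrac12\cE(t,\rho),\label{eq:up0}\\
\la L(t,\rho),\mu^Q_t-\rho\ra\le\la L(t,\mu^Q_t),\mu^Q_t-\rho\ra\le C_Q(1+\Lambda(\rho)).\label{eq:upQ}
\end{gather}
Let $P$ be given by Proposition \ref{prop:minty}, with flows $(\mu,m)$.

\emph{First step: tame deviations.}
Let $Q$ be tame, $s,\eta\in(0,1)$, and $Q'=(1-\eta)Q+\eta Q^0$. Let $P^k$ be given by Lemma \ref{lem:cut} applied to $P$. The strategy $(1-s)P^k+sQ'$ is tame. Call $\rho^k$ its flow and $\tilde m^k$ the first marginal of $\rho^k$. By Proposition \ref{prop:minty},
\begin{equation}\label{eq:test}
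0\le\E\int_0^T\la L(t,\rho^k_t),\rho^k_t-\mu_t\ra\,dt+\E\la g(\tilde m^k_T),\tilde m^k_T-m_T\ra.
\end{equation}
With $c=s/(1-s)$, we have $\rho^k-\mu=c(\mu^{Q'}-\rho^k)+(\mu^{P^k}-\mu)$. Also $\Lambda(\rho^k_t)\le\Lambda(\mu_t)+C$. Outside $N_k$, by \eqref{eq:cut}--\eqref{eq:upQ}, the integrand in \eqref{eq:test} is at most
\[
C(1+\Lambda(\mu_t))+(\ee_k-c\eta/2)\,\cE(t,\rho^k_t)+r_k,
\]
and the middle term is negative for large $k$. On $N_k$, $\Lambda(\rho^k_t)\le C$, so the integrand is at most $C(1+\Lambda(\mu_t))$ by \ref{B1}.

We may therefore use Fatou's lemma as $k\to\infty$. With $\rho=(1-s)\mu+s\mu^{Q'}$ and $\tilde m$ its first marginal, we obtain after division by $c$
\[
0\le\E\int_0^T\la L(t,\rho_t),\mu^{Q'}_t-\rho_t\ra\,dt+\E\la g(\tilde m_T),m^{Q'}_T-\tilde m_T\ra.
\]
By \eqref{eq:upQ}, Fatou's lemma applies again as $s\to0$, and gives
\[
0\le D(Q';P)=(1-\eta)D(Q;P)+\eta D(Q^0;P).
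\]
Both terms are less than $+\infty$ by \eqref{eq:upQ}, so both are finite. Letting $\eta\to0$, we get $D(Q;P)\ge0$.

\emph{Second step: general deviations.}
From now on we use only that $D(Q;P)\ge0$ for tame $Q$. The choice $Q=Q^0$ and \eqref{eq:up0} show that $\cE(t,\mu_t)$ is integrable. Let $Q\in\cS$, and apply Lemma \ref{lem:cut} to it. In the inequality $D(Q^k;P)\ge0$, use \eqref{eq:up0} on $N_k$ and \eqref{eq:cut} outside. This gives
\begin{equation}\label{eq:liminf}
\liminf_{k\to\infty}\E\int_0^T\one_{N_k^c}\la L(t,\mu_t),\mu^Q_t-\mu_t\ra\,dt+\E\la g(m_T),m^Q_T-m_T\ra\ge0.
\end{equation}
If the positive part of $\la L(t,\mu_t),\mu^Q_t-\mu_t\ra$ is integrable, Fatou's lemma yields $D(Q;P)\ge0$. Otherwise $D(Q;P)=+\infty$.

\emph{Third step: two equilibria.}
Write \eqref{eq:liminf} for $(P^1,P^2)$ and for $(P^2,P^1)$, with the same process $\lambda=\Lambda(\mu^1)+\Lambda(\mu^2)$ and hence the same sets $N_k$. Add the two inequalities. By \ref{M} and Fatou's lemma, the two terms on the second line of \eqref{eq:sum} vanish.
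\end{proof}

\section{Proof of Theorem \ref{thm:cex}}\label{sec:cex}

We write $\bar\alpha=\int\beta\,d\mu(y,\beta)$, and $m$ for the first marginal of $\mu$.

\subsection{Without relaxed monotonicity}
We first build an implicit differential equation with no solution. Let $\phi(t,y)$ be the $\ell^1$-distance from $(t,y)\in\R^2$ to the set
\[
\{y\ge0\}\cup\{(k4^{-j},-2^{-j}):j\ge1,\ k\in\mathbb Z\}.
\]
If $y<0$ and $2^{-j}\le|y|$, then $\phi(t,y)\le4^{-j}+|y|-2^{-j}<|y|$. So, locally in $\{y<0\}$, $\phi$ is the minimum of finitely many functions $|t-s|+|y-z|$. Along a Lipschitz curve with $|\dot y|\le\frac12$, the derivative of $\phi(t,y(t))$ thus has modulus in $[\frac12,\frac32]$ almost everywhere on $\{y(t)<0\}$. It vanishes almost everywhere on $\{y(t)\ge0\}$.

With $\Pi$ the projection onto $[-2,2]$, define the bounded continuous map
\[
F(t,x,v)=\Big(\Pi\big(v_1-x_1+\phi(t,x_2)\big),\ \min(|v_1|,1)-\tfrac12\Big).
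\]
Suppose that $\dot x=F(t,x,\dot x)$ almost everywhere and $x(0)=0$, and let $w=x_1-\phi(t,x_2)$. Then $\dot x_1=-2\operatorname{sign}w$ where $w\ne0$, so $|w|$ is nonincreasing and $w\equiv0$. Consequently $\dot x_2\ge0$ on $\{x_2<0\}$ and $\dot x_2=-\frac12$ on $\{x_2\ge0\}$. The first property forces $x_2\ge0$, and the second then gives $x_2=-t/2$. This is a contradiction.

Now let $M$ bound $\E|X_t|^2$ for all strategies bounded by $3$. The mean is weakly continuous on the closed set $\{m:\int|x|^2dm\le M\}$. Extend it by Tietze's theorem to a continuous map $\xi$ on $\cP(\R^2)$, and take
\[
L=\tfrac12\big|\alpha-F(t,\xi(m),\bar\alpha)\big|^2,\qquad g=0.
\]
Since $|F|\le3$ and $L_x=0$, assumptions \ref{A1} and \ref{A3}--\ref{A5} hold with $\Phi(s)=s^2/4$. At an equilibrium, every agent uses the control $F(t,\xi(m_t),\bar\alpha_t)$. The mean of $m_t$ then solves the equation above, which is impossible.

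\subsection{Without coercivity}
\emph{First step: the data.}
Let $w$ be smooth, even, nondecreasing on $\R_+$ and constant near infinity, with $|w''|\le1$ and $w(z)=z^2/2$ on $[-1,1]$. Set
\[
M=(6+\sqrt{2\nu})^2,\qquad M'=(6+\sqrt M)^2,\qquad U(z)=(2M')^2\,w\Big(\frac z{2M'}\Big).
\]
Then $|U'(z)-z|\le z^2/M'$ and $U''(z)\ge1-z^2/(2M'^2)$.

Let $\mathcal O$ be the weakly closed set of $m\in\cP(\R)$ with $\int x^2dm\le M$ and $|\int x\,dm|\le3$. For $m\in\mathcal O$ and $|c|\le6$, we have $\int(x-c)^2dm\le M'$. Hence $c\mapsto\int U'(x-c)dm$ is strictly decreasing on $[-6,6]$, and it differs from $\int x\,dm-c$ by at most $1$. For $|v|\le2$, there is thus a unique $c(m,v)\in[-6,6]$ with
\begin{equation}\label{eq:c}
\int U'(x-c(m,v))\,dm(x)=v.
\end{equation}
The map $c$ is continuous. We extend it continuously to $\cP(\R)\times\R$, with values in $[-6,6]$.

Let $F(z)=|z|(z^\perp-z)$ for $z\in\R^2$, where $z^\perp$ is the rotation of $z$ by a right angle. Denoting by $m^1,m^2$ the coordinate marginals of $m$, we take
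\begin{align*}
L&=\frac{|\alpha|^2}2+(1+|\bar\alpha|^2)\sum_{i=1}^2U\Big(x_i-c\Big(m^i,\frac{F_i(\bar\alpha)}{1+|\bar\alpha|^2}\Big)\Big),\\
g&=U(x_1-c(m^1,2))+U(x_2-c(m^2,0)).
\end{align*}
Assumption \ref{A1} and \eqref{eq:power} with $r=2$ are clear. So is \ref{A2}, since the coupling does not depend on $\alpha$. Suppose that there is a solution. Then $\alpha_t=-\nabla u(t,X_t)$.

\emph{Second step: confinement.}
Let $6\le\lambda<x_i$. Given a strategy started from $x$, reflect its state, its control and its Brownian motion in the line $\{x_i=\lambda\}$ until the state reaches this line, and keep them unchanged afterwards. This gives a strategy started from the reflected point. Its cost is not larger, because $c\le\lambda$ and $U$ is even and nondecreasing on $\R_+$.

Hence $\partial_iu\ge0$ for $x_i>6$, and symmetrically $\partial_iu\le0$ for $x_i<-6$. It\^o's formula gives $\E(|X^i_t|-6)_+^2\le2\nu$, and so $\E|X^i_t|^2\le M$.

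\emph{Third step: blow-up.}
Let $z(t)=\E\alpha_t$ and $\bar x(t)=\E X_t=\int_0^tz$. By Lemma \ref{lem:pont}, $\alpha_t=-p_t$. So $z$ has a Lipschitz version, with $\dot z=\E L_x$ and $z(1)=-\E\nabla_xg$.

Let $[0,\tau]$ be the largest interval on which $|\bar x|\le3$. On it, $m^i_t\in\mathcal O$, and \eqref{eq:c} gives $\dot z=F(z)$. Either $z\equiv0$ on $[0,\tau]$, or $z$ does not vanish there and
\[
\frac d{dt}\frac z{|z|}=z^\perp,\qquad\frac d{dt}\frac1{|z|}=1.
\]
In both cases $|\bar x|\le2$ on $[0,\tau]$, so $\tau=1$. Now \eqref{eq:c} gives $z(1)=(-2,0)$. Therefore $\frac12=\frac1{|z(1)|}=\frac1{|z(0)|}+1$, which is absurd.

\subsection{Without the Tonelli condition}
Let
\[
\ell_0(\alpha)=(1+\alpha^2)^{2/3}-1,\qquad\psi(\alpha)=(1+\alpha^2)^{1/2}-1,\qquad b(t,x)=\frac{(x^3-t)^2}{1+(x^3-t)^2}.
\]
The path $t^{1/3}$ has finite $\ell_0$-cost, and we set $M=1+\int_0^1\ell_0(\frac13t^{-2/3})dt$. Let $\chi$ be smooth with values in $[0,1]$, with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. With $\kappa=(32/3)^6M$, take
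\[
L=\ell_0(\alpha)+\kappa\,b(t,x)\alpha^6+\psi(\alpha)\int\psi(\beta)\,d\mu(y,\beta),\qquad g=-M\chi(x).
\]
Assumptions \ref{A1}, \ref{A4} and \ref{M} hold, hence so do \ref{A2} and \ref{A3}. Since $L\ge0$, the cost $J(Q;P)$ is defined for all strategies, with the convention $0\cdot\infty=0$.

We begin with Mani\`a's estimate. Let $x$ be an absolutely continuous path with $x(1)>\frac12$ and $x(t_0)\le t_0^{1/3}/4$ for some $t_0>0$. There are $0<t_1<t_2\le1$ such that $x(t_1)=t_1^{1/3}/4$, $x(t_2)=t_2^{1/3}/2$ and $t^{1/3}/4\le x\le t^{1/3}/2$ in between. On $[t_1,t_2]$ we have $7x^3\le t-x^3\le1$, hence $b\ge x^6$. By Jensen's inequality,
\begin{equation}\label{eq:mania}
\kappa\int_0^1b\,\dot x^6dt\ge\kappa\int_{t_1}^{t_2}(x\dot x)^6dt\ge\frac\kappa{t_2^5}\Big(\frac3{32}t_2^{2/3}\Big)^6\ge M.
\end{equation}

Suppose that $P$ is an equilibrium. Staying at rest costs $0$, so $J(P;P)\le0$. Therefore $\int_0^1(\E^P\psi(\alpha_t))^2dt\le M$. Since $|\alpha|\le1+\psi(\alpha)$, we get $\E^P|X_t|\le t+\sqrt{Mt}=o(t^{1/3})$ as $t\to0$. The event that $X_t>t^{1/3}/4$ for all $t\in(0,1]$ is thus $P$-negligible.

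By \eqref{eq:mania}, it follows that $\kappa\int_0^1b\,\alpha_t^6dt+g(X_1)\ge0$ almost surely. Hence $0\ge J(P;P)\ge\E^P\int_0^1\ell_0(\alpha_t)dt$, and all agents are at rest. But against a population at rest, the path $t^{1/3}$ costs $-1$. So $P$ is not an equilibrium.\qed

\end{document}
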